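# A closed formula for the integral closure of an extension of any degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a Noetherian normal domain, $f\in R[z]$ a monic polynomial with non-zero discriminant, and $N$ the least common multiple of the differences of the exponents occurring in $f$. When $N$ is invertible, we describe the integral closure of $R[z]/(f)$ by linear congruences and by generators, both read off from the adjugate of one matrix. This extends the theorem of Tan and Zhang on $z^n+sz+t$ to all polynomials. With no hypothesis on $N$, a finite list of universal polynomials determines the integral closure up to the factor $N$. This factor is optimal for every set of exponents. We also obtain the ramification indices, and a presentation of the structure sheaf of a finite cover.

## Introduction

Let $A=R[\alpha]$ be defined by a root of
$$f=z^n+a_{n-1}z^{n-1}+\cdots+a_0,\qquad a_k\in R.$$
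Its integral closure $\widetilde A$ is a reflexive $R$-module, hence the kernel of a matrix over $R$. Tan and Zhang [TZ] set the problem of finding this matrix from $f$. Their main theorem [TZ, Theorem 2.1] solves it for $f=z^n+sz+t$, over a Noetherian UFD containing a field of characteristic coprime to $n(n-1)$. They reach sufficiently general quartics and quintics through base changes of degrees $2$ and $24$.

Tan and Xie [TX] later treated quartics. Over $\mathbf Z$ there are explicit results for trinomials, such as [LNV] on discriminants and [KK] on integral bases for $z^6+sz+t$. For an arbitrary $f$ there are efficient algorithms, which work one prime at a time with higher Newton polygons [GMN], [St] or Puiseux expansions [BDLP].

Two results are closer to ours in form. El Fadil, Montes and Nart [EMN] obtain a local integral basis from quotients of $f$, provided that $f$ is regular in the sense of Ore. Cowland Kellock [CK] recovers the mutual distances of the roots of any separable $f$ from the valuations of finitely many universal polynomials in the $a_k$. We know of no earlier formula of this universal kind for $\widetilde A$ itself in arbitrary degree.

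The answer is governed by the integer
$$N=\operatorname{lcm}\{k'-k \mid k,k'\in E,\ k<k'\},\qquad E=\{k\mid a_k\neq0\},\quad a_n=1.$$
For $z^n+sz+t$ we have $N=n(n-1)$, and $N$ always divides $\operatorname{lcm}(1,\dots,n)$. We prove the following.

1. If $N$ is invertible, then $\widetilde A$ is given explicitly by the coefficients of $\operatorname{Norm}(F)/F$, where $F$ is a generic linear combination of $1$, $\alpha$ and the divided derivatives of $f$ at $\alpha$ (Theorem 2.1). No regularity or genericity is required of $f$. The ring $R$ need not be factorial or contain a field.

2. With no hypothesis on $N$, a longer universal list gives a module $M$ with $N\widetilde A\subset M\subset\widetilde A$ (Theorem 4.1). Over $\mathbf Z$, one further step gives $\widetilde A$ exactly (Corollary 4.2).

3. The factor $N$ is optimal for every $E$ containing $0$, among all formulas which are rational in the coefficients and in a uniformizer (Theorem 5.1). So an exact formula of this kind without hypothesis does not exist.

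We also compute the ramification (Theorem 1.3), give a short form of the answer for all trinomials (Theorem 3.1), and apply the formula to finite covers (Theorem 6.1).

As in [TZ], reflexivity reduces everything to one valuation. We show that two roots of $f$ are told apart by the leading terms of $z$ and of the derivatives of $f$. The variables in $F$ can then be specialized so that $F$ vanishes at one prescribed root and has no cancellation at the others. This expresses each idempotent of the split algebra as an integral combination of our list. At the primes dividing $N$, the permutations preserving leading terms form a $p$-group, and each step of index $p$ in it costs at most a factor $p$.

Several ingredients are classical. Separating roots by derivatives is the idea of Thom's lemma; for related uses of derivatives over valued fields see Cohen [Co] and Flenner [Fl]. The norm of a generic linear form goes back to Kronecker. For $F=1+T\alpha$, the coefficients of $\operatorname{Norm}(F)/F$ are, up to sign, quotients of the kind used in [EMN] and [GMN]. Step 2 in §4 adapts a standard estimate for automorphisms of order $p$.

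## Assumption

Throughout, $R$ is a Noetherian normal domain which is not a field, and $K$ is its fraction field. The monic polynomial $f\in R[z]$ has degree $n\ge2$ and discriminant $\delta\ne0$. We put $A=R[z]/(f)=R[\alpha]$ and $L=K[z]/(f)$, and $\widetilde A$ is the integral closure of $R$ in $L$. Conditions on $N$ are stated where they are used.

## 1. Discriminant and ramification of an extension

Let $\Omega$ be an algebraic closure of $K$, and let $\alpha_1,\dots,\alpha_n\in\Omega$ be the roots of $f$. We identify $L\otimes_K\Omega$ with $\Omega^n$ by $g\mapsto(g(\alpha_i))_i$, and denote the standard basis by $\mathbf e_1,\dots,\mathbf e_n$.

For a height-one prime $\mathfrak p$ of $R$, choose an extension $v$ of the normalized valuation $v_{\mathfrak p}$ to $\Omega$, with valuation ring $\mathcal O$. Its value group is $\mathbf Q$ and its residue field is infinite. For $a,b\in\Omega$ put
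$$\rho(a,b)=v(a-b)-\min\{v(a),v(b)\}\ge0,\qquad \rho(a,a)=\infty .$$
Write $a\sim b$ if $\rho(a,b)>0$. This is an equivalence relation: either $a=b=0$, or $a/b$ is a unit with residue $1$.

For a vector $\omega$ of rational weights, the Gauss valuation on polynomials over $\Omega$ is
$$v_\omega\Big(\sum c_\mu T^\mu\Big)=\min_\mu\{v(c_\mu)+\mu\cdot\omega\}.$$
It is additive on products.

Define the divided derivatives by $f(z+Y)=\sum_j f^{[j]}(z)Y^j$. Put $u_0=z$ and $u_j=f^{[j]}$ for $1\le j\le n-1$, and set
$$F=1+\sum_{j=0}^{n-1}T_j\,u_j(\alpha),\qquad F_i=1+\sum_{j=0}^{n-1}T_j\,u_j(\alpha_i),\qquad \chi=\prod_{i=1}^nF_i\in R[T].$$
Thus $\chi$ is the determinant of multiplication by $F$ on $A[T]$.

**Lemma 1.1.** *Suppose that $\mathfrak p$ has residue characteristic $p>0$, and let $p^r$ be the exact power of $p$ dividing $N$. Then for each $i$, fewer than $p^{r+1}$ roots satisfy $\alpha_l\sim\alpha_i$.*

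*Proof.* This is clear if $\alpha_i=0$. Otherwise, scale $f(\alpha_iY)$ to a polynomial over $\mathcal O$ with non-zero reduction $\bar\phi$. The number in question is the multiplicity of $1$ as a root of $\bar\phi$. If it were at least $q=p^{r+1}$, then $(Y-1)^q=Y^q-1$ would divide $\bar\phi$. But the elements of $E$ are distinct modulo $q$, so the monomials $Y^k$, $k\in E$, are linearly independent modulo $Y^q-1$. ∎

**Lemma 1.2.** *If $i\ne l$, then $\min_j\rho(u_j(\alpha_i),u_j(\alpha_l))\le v(N)$.*

*Proof.* Suppose not. Choose $0\neq\theta\in\mathcal O$ whose value exceeds $v(N)$ and is at most this minimum. Taking $j=0$ shows that $\alpha_i\sim\alpha_l$. Put $h=\alpha_l-\alpha_i$, $y_k=(\alpha_k-\alpha_i)/h$, and
$$\psi(Y)=\prod_{y_k\in\mathcal O}(Y-y_k),\qquad \phi(Y)=\psi(Y)\prod_{y_k\notin\mathcal O}(1-Y/y_k)\in\mathcal O[Y].$$
For some constant $c$ we have $\phi(Y)=cf(\alpha_i+hY)$ and $\phi(Y+1)=cf(\alpha_l+hY)$. Their coefficients of $Y^j$ are $ch^jf^{[j]}(\alpha_i)$ and $ch^jf^{[j]}(\alpha_l)$. These are equal for $j=0,n$, and congruent modulo $\theta$ for the other $j$. So $\phi(Y)=\phi(Y+1)$ in $(\mathcal O/\theta)[Y]$.

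For $y_k\notin\mathcal O$, the element $1/y_k$ is nilpotent modulo $\theta$. Hence $1-Y/y_k$ and $1-(Y+1)/y_k$ are units of $(\mathcal O/\theta)[Y]$. The monic polynomials $\psi(Y)$ and $\psi(Y+1)$, of the same degree $m\ge2$, therefore generate the same ideal of this ring and are equal in it. Comparing coefficients of $Y^{m-1}$ gives $v(m)\ge v(\theta)>v(N)$.

This is impossible in residue characteristic $0$. In residue characteristic $p$, each of the $m$ roots with $y_k\in\mathcal O$ satisfies $v(\alpha_k-\alpha_i)\ge v(h)>v(\alpha_i)$, so $\alpha_k\sim\alpha_i$. By Lemma 1.1 the $p$-part of $m$ divides $N$, again a contradiction. ∎

The next result extends the computation of ramification in [TZ, Theorem 1.4].

**Theorem 1.3.** *Suppose that $N\notin\mathfrak p$. Put $\lambda_{ij}=v(u_j(\alpha_i))$, and let $e_i$ be the least common denominator of those $\lambda_{i0},\dots,\lambda_{i,n-1}$ which are finite.*

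1. *$\widetilde A$ is tamely ramified over $\mathfrak p$, and the prime determined by $\alpha_i$ has ramification index $e_i$.*
2. *The discriminant of $\widetilde A/R$ has order $\sum_{i=1}^n(1-1/e_i)$ at $\mathfrak p$.*
3. *The vectors $(\lambda_{ij})_j$ are determined by $\chi$ as follows. For $\omega$ outside finitely many hyperplanes, the term of $\chi$ with least $v_\omega$ has total degree $n-\#\{i\mid \lambda_{ij}>-\omega_j\text{ for all }j\}$.*

*Proof.* Let $K'$ be the splitting field of $f$, let $I$ be the inertia group of $v|_{K'}$, and let $\pi'$ be a uniformizer, with $v(\pi')=1/e$. The residue $\vartheta(\sigma)$ of $\sigma\pi'/\pi'$ is a character of $I$. For $0\ne a\in K'$, the residue of $\sigma a/a$ is $\vartheta(\sigma)^{ev(a)}$.

By Lemma 1.2, $\sigma\in I$ fixes $\alpha_i$ if and only if $\vartheta(\sigma)^{e\lambda_{ij}}=1$ for all finite $\lambda_{ij}$. In particular $\vartheta$ is injective. So $I$ is cyclic of order invertible in the residue field, the ramification is tame, and $|I|=e$. The same criterion now shows that the $I$-orbit of $\alpha_i$ has $e_i$ elements. This proves (1).

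A tame prime with ramification index $e'$ and residue degree $d'$ corresponds to $e'd'$ roots and contributes $d'(e'-1)$ to the discriminant. This gives (2).

For (3), the least term of $\chi$ is the product of the least terms of the $F_i$. The least term of $F_i$ is $1$ exactly when $\lambda_{ij}+\omega_j>0$ for all $j$. ∎

## 2. Integral closure when $N$ is invertible

Let $0\ne g\in L$ have characteristic polynomial $X^n+c_1X^{n-1}+\cdots+c_n$ over $K$. Its Newton polygon gives
$$w_{\mathfrak p}(g):=\min_{k}\frac{v_{\mathfrak p}(c_k)}k=\min_i v(g(\alpha_i)).$$
This number is $0$ for almost all $\mathfrak p$, and $g\in\widetilde A$ if and only if it is non-negative for all $\mathfrak p$. Define fractional ideals
$$I^{\pm}(g)=\{a\in K\mid v_{\mathfrak p}(a)\ge\pm w_{\mathfrak p}(g)\text{ for all }\mathfrak p\}.$$
If $R$ is a UFD, then $I^+(g)=h^+(g)R$ and $I^-(g)=h^-(g)^{-1}R$, where
$$h^+(g)=\prod_\pi\pi^{\lceil w_{(\pi)}(g)\rceil},\qquad h^-(g)=\prod_\pi\pi^{\lfloor w_{(\pi)}(g)\rfloor},$$
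and $\pi$ runs over the prime elements up to units.

To a finite set $\mathcal G\subset L$, from which $0$ is always discarded, we attach two modules:
$$M^+(\mathcal G)=\{x\in L\mid \operatorname{Tr}(xg)\in I^+(g)\text{ for all }g\in\mathcal G\},\qquad M^-(\mathcal G)=\bigcap_{\mathfrak p}\Big(\sum_{g\in\mathcal G}I^-(g)\,g\Big)_{\mathfrak p}.$$
The second is the reflexive hull of $\sum I^-(g)g$. Over a Dedekind domain it is this sum itself.

Now write
$$G=\frac{\chi}{F}=\sum_{|\mu|\le n-1}g_\mu T^\mu,\qquad g_\mu=\sum_{k=0}^{n-1}g_{\mu k}\,\alpha^k .$$
The coordinates of $G$ form the first column of the adjugate of the matrix of multiplication by $F$ in the basis $1,\alpha,\dots,\alpha^{n-1}$. So the $g_{\mu k}$ are universal polynomials in $a_0,\dots,a_{n-1}$ with integer coefficients. Finally, let
$$\beta_k=\frac{\alpha^{n-1-k}+a_{n-1}\alpha^{n-2-k}+\cdots+a_{k+1}}{f'(\alpha)},\qquad 0\le k\le n-1.$$
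By Euler's formula, this is the basis dual to $1,\alpha,\dots,\alpha^{n-1}$ for the trace form.

**Theorem 2.1.** *Suppose that $N$ is invertible in $R$, or more generally that no height-one prime contains both $N$ and $\delta$. Then*
$$\widetilde A=\Big\{\sum_{k=0}^{n-1}y_k\beta_k\ \Big|\ y_k\in R,\quad \sum_{k=0}^{n-1}g_{\mu k}\,y_k\in I^+(g_\mu)\text{ whenever }g_\mu\ne0\Big\}.$$
*Moreover $\widetilde A=M^+(\{g_\mu\})=M^-(\{g_\mu\})$.*

**Corollary 2.2.** *Suppose in addition that $R$ is a UFD, and let $r$ be the number of $\mu$ with $g_\mu\ne0$. Then there is an exact sequence*
$$0\to\widetilde A\to R^{n+r}\xrightarrow{\ \varphi_f\ }R^r,\qquad \varphi_f=\big(\,(g_{\mu k})\ \big|\ \operatorname{diag}(h^+(g_\mu))\,\big).$$
*The module generated by the elements $g_\mu/h^-(g_\mu)$ has reflexive hull $\widetilde A$. If $R$ is a PID, these elements generate $\widetilde A$.*

The corollary is a restatement of the theorem. To prove the theorem we need two lemmas. Put
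$$B_{\mathfrak p}(\mathcal G)=\Big\{\sum_{g\in\mathcal G}c_g\,g\ \Big|\ c_g\in\Omega,\ v(c_g)+w_{\mathfrak p}(g)\ge0\Big\}\subset\mathcal O^n.$$

**Lemma 2.3.** *We always have $M^-(\mathcal G)\subset\widetilde A\subset M^+(\mathcal G)$. If $0\ne c\in R$ satisfies $c\,\mathcal O^n\subset B_{\mathfrak p}(\mathcal G)$ for all $\mathfrak p$, then*
$$c\widetilde A\subset M^-(\mathcal G),\qquad c\,M^+(\mathcal G)\subset\widetilde A.$$

*Proof.* The first assertion follows from the definitions and from $\operatorname{Tr}(xg)=\sum_i x(\alpha_i)g(\alpha_i)$.

If $x\in M^+(\mathcal G)$, then $\sum_i x(\alpha_i)b_i\in\mathcal O$ for every $(b_i)\in B_{\mathfrak p}(\mathcal G)$. Taking $c\,\mathbf e_i$ gives $cx(\alpha_i)\in\mathcal O$ for all $i$ and $\mathfrak p$. So $cx\in\widetilde A$.

Now let $x\in\widetilde A$, and let $\pi$ be a uniformizer of $R_{\mathfrak p}$. The localization of $\sum I^-(g)g$ at $\mathfrak p$ is generated by the elements $\pi^{-\lfloor w_{\mathfrak p}(g)\rfloor}g$. It is free, of rank $n$ by the hypothesis; fix a basis. Since $cx\in B_{\mathfrak p}(\mathcal G)$, it is an $\Omega$-linear combination of these generators with coefficients of value $>-1$. Hence its coordinates in the basis have value $>-1$. They lie in $K$, so they lie in $R_{\mathfrak p}$. ∎

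**Lemma 2.4.** *Let $F_l=1+\sum_j u_{lj}T_j$ be any finite family of linear polynomials over $\Omega$. Fix $i$ with $F_i\neq1$, and put $\rho_l=\min_j\rho(u_{ij},u_{lj})$. There are weights $\omega$ and a point $\xi$ such that:*

1. *$v(\xi_j)\ge\omega_j$ for all $j$, and $\omega_j=-v(u_{ij})$ whenever $u_{ij}\ne0$;*
2. *$F_i(\xi)=0$, and $v(F_l(\xi))\le v_\omega(F_l)+\rho_l$ for all $l$.*

*Proof.* When $u_{ij}=0$, choose $\omega_j$ so that $\omega_j+v(u_{lj})\le0$ for all non-zero $u_{lj}$. The other weights are prescribed. After rescaling the variables, which does not change the $\rho_l$, we may assume that $\omega=0$ and $u_{ij}\in\{0,1\}$. We claim that
$$v_0(F_l-F_i)\le v_0(F_l)+\rho_l.$$
If $v_0(F_l)<0$, the left side equals $v_0(F_l)$. If $v_0(F_l)=0$, then $\min\{v(u_{ij}),v(u_{lj})\}=0$ whenever $u_{ij}\ne u_{lj}$, so the left side equals $\rho_l$. This proves the claim.

Choose $k$ with $u_{ik}=1$, and put $F_l^*=F_l-u_{lk}F_i$. This polynomial does not involve $T_k$, and its constant term is $1-u_{lk}$. From $F_l-F_i=F_l^*-(1-u_{lk})F_i$ we get $v_0(F_l^*)\le v_0(F_l-F_i)$.

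As the residue field is infinite, we can choose $\xi_j\in\mathcal O$, for $j\ne k$, so that $v(F_l^*(\xi))=v_0(F^*_l)$ for all $l$. Define $\xi_k\in\mathcal O$ by $F_i(\xi)=0$. Then $F_l(\xi)=F_l^*(\xi)$, and (2) follows. ∎

*Proof of Theorem 2.1.* Fix $\mathfrak p$ and $i$. Since $f'(\alpha_i)\ne0$, Lemma 2.4 applies to the polynomials $F_1,\dots,F_n$ of §1. We have $\rho_l=0$ for all $l\ne i$. Indeed, this is Lemma 1.2 if $N\notin\mathfrak p$, while $\rho(\alpha_i,\alpha_l)=0$ if $\delta\notin\mathfrak p$.

Put $\gamma=\sum_l v_\omega(F_l)$. Each $v_\omega(F_l)$ is $\le0$, and $v_\omega(F_i)=0$. The $l$-th component of $G$ is $G_l=\prod_{k\ne l}F_k$, so $v_\omega(G_l)\ge\gamma$ for all $l$. Hence
$$w_{\mathfrak p}(g_\mu)+v(\xi^\mu)\ge\gamma\qquad\text{whenever }g_\mu\neq0 .$$
On the other hand, $G_l(\xi)=0$ for $l\ne i$, and $v(G_i(\xi))\le\gamma$. Therefore
$$\mathbf e_i=\sum_\mu\frac{\xi^\mu}{G_i(\xi)}\,g_\mu\in B_{\mathfrak p}(\{g_\mu\}).$$
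Lemma 2.3 with $c=1$ gives $M^-=\widetilde A=M^+$.

For $x=\sum y_k\beta_k$ we have $y_k=\operatorname{Tr}(x\alpha^k)$ and $\operatorname{Tr}(xg_\mu)=\sum_k g_{\mu k}y_k$. The $y_k$ lie in $R$ when $x\in\widetilde A$. This gives the displayed formula. ∎

**Example 2.5.** Let $R=\mathbf C[x]_{(x)}$ and $f=(z^2-x^3)^2-4x^5z-x^7$, which is not regular in Ore's sense. A root is $x^{3/2}+x^{7/4}$, at which $f'\sim8x^{19/4}$. The coefficient of $T_1^k$ in $G$ has leading term $(-8x^{19/4})^k$ for $0\le k\le3$. Dividing these four coefficients by $1,x^4,x^9,x^{14}$ gives elements of values $0,\frac34,\frac12,\frac14$, which form a basis of $\widetilde A$.

## 3. Integral closure of a trinomial extension

For trinomials a much shorter list suffices. Let $f=z^n+sz^m+t$ with $0<m<n$ and $st\ne0$, and put $d=\gcd(n,m)$. Let $\mathcal G$ consist of the $n+d$ elements
$$\alpha^k\quad(-m\le k<n-m),\qquad \gamma_j=\frac{t\,\alpha^{j-1}}{f'(\alpha)}\quad(0\le j<d).$$
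For each $\mathfrak p$ put
$$\lambda=\min\Big\{\frac{v(t)}n,\frac{v(s)}{n-m}\Big\},\qquad \lambda'=\max\Big\{\frac{v(t)}n,\frac{v(t)-v(s)}m\Big\},$$
$$\kappa=\frac{1}{2d}\Big(v(\delta)-(m-1)v(t)-\min\{nv(s),(n-m)v(t)\}\Big).$$

**Theorem 3.1.** *If $nm(n-m)$ is invertible in $R$, then $\widetilde A=M^+(\mathcal G)=M^-(\mathcal G)$, and*
$$w_{\mathfrak p}(\alpha^k)=k\lambda\ \ (k\ge0),\qquad w_{\mathfrak p}(\alpha^k)=k\lambda'\ \ (k<0),\qquad w_{\mathfrak p}(\gamma_j)=j\lambda'-\kappa .$$

The extensions of [TZ, Theorem 2.1] are the case $m=1$.

*Proof.* Divide $g\in\mathcal G$ by a scalar of value $w_{\mathfrak p}(g)$ and reduce modulo the maximal ideal of $\mathcal O$. Call the result the initial vector of $g$. By Nakayama's lemma and Lemma 2.3, the first assertion follows if the initial vectors span the whole $n$-dimensional space. We use the identity
$$\alpha f'(\alpha)=-(n-m)s\alpha^m-nt$$
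and the equality $\sum_i v(\alpha_if'(\alpha_i))=v(t)+v(\delta)$.

Suppose first that $nv(s)<(n-m)v(t)$, so that $\lambda<\lambda'$. There are $n-m$ large roots, of value $\lambda$, and $m$ small roots, of value $\lambda'$. The two residual polynomials are separable binomials, so no two roots are equivalent under $\sim$. By Vandermonde's determinant, the initial vectors of $\alpha^{-1},\dots,\alpha^{-m}$ span the vectors supported on the small roots. Those of $1,\dots,\alpha^{n-m-1}$ span the quotient.

The value of $\alpha f'(\alpha)$ is $v(t)$ at a small root, where $s\alpha^m\sim-t$, and $v(s)+m\lambda$ at a large root. Summing gives $\kappa=0$. The corresponding values of $\gamma_j$ are $j\lambda'$ and $j\lambda+m(\lambda'-\lambda)\ge j\lambda'$.

Suppose next that $nv(s)\ge(n-m)v(t)$. All roots have value $\lambda=\lambda'$. After scaling, they reduce to the roots of a polynomial $Y^n+\bar sY^m+\bar t$ with $\bar t\neq0$. The initial vectors of the powers of $\alpha$ span all functions of the reduced root. If the reduced roots are distinct, then $v(\alpha_if'(\alpha_i))=v(t)$ for all $i$, so $\kappa=0$ and we are done.

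Otherwise $\bar s\ne0$, and a multiple root $y$ satisfies
$$y^m=-\frac{n\bar t}{(n-m)\bar s},\qquad y^n=\frac{m\bar t}{n-m}.$$
It is a double root, since the non-zero roots of the derivative are simple. So exactly $d$ pairs of roots of $f$ have a common reduction, and the $d$-th roots of unity $\zeta$ permute these pairs simply transitively.

Thus $v(\alpha_if'(\alpha_i))-v(t)$ takes one positive value on these $2d$ roots and vanishes on the others. Summing shows that this value is $\kappa$, which gives $w_{\mathfrak p}(\gamma_j)$.

If $\{\alpha_i,\alpha_l\}$ is one of the pairs, then $f'(\alpha_l)\sim-f'(\alpha_i)$. Up to a scalar, the initial vector of $\gamma_j$ is therefore $\zeta^j$ at $\zeta\alpha_i$, is $-\zeta^j$ at $\zeta\alpha_l$, and is $0$ elsewhere. Since $nm(n-m)$ is even, $2$ is invertible. So these $d$ vectors supply the missing $d$ dimensions. ∎

## 4. Integral closure with no hypothesis on $N$

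We first construct a list $\mathcal G_n$ depending only on $n$. Let $S_n$ act on $\mathbf Z[x_1,\dots,x_n]$ by $\sigma x_i=x_{\sigma(i)}$, and let $\Gamma$ be the stabilizer of $1$. The action is taken to be trivial on scalars and on auxiliary variables $T$. Write $\langle y\rangle$ for the value of $y$ at $x_i=\alpha_i$.

A $\Gamma$-invariant polynomial is a polynomial over $\mathbf Z$ in $x_1$ and the elementary symmetric functions. It thus defines an element of $A$ by a universal formula in $\alpha,a_0,\dots,a_{n-1}$. If $y$ is invariant under a subgroup $H\subset\Gamma$, put $\operatorname{tr}_H(y)=\sum_{\tau\in\Gamma/H}\tau y$. The corresponding element of $A\subset\Omega^n$ has $i$-th component
$$\sum_{\tau H\in S_n/H,\ \tau(1)=i}\langle\tau y\rangle. \tag{4.1}$$

Let $U$ be the set of polynomials $(\sigma-1)^j\theta$, where $\sigma\in S_n$, $0\le j\le n$, and $\theta$ is an elementary symmetric function of a non-empty subset of the variables. It is finite and $S_n$-stable, and it contains all $x_i$ and all $x_i-x_l$. For a subgroup $P\subset S_n$ put
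$$\Phi=1+\sum_{u\in U}T_u\,u,\qquad W_P=\prod_{\sigma\in S_n\setminus P}\sigma\Phi .$$
We define $\mathcal G_n$ to be the set of coefficients, with respect to $T$, of all the polynomials
$$\operatorname{tr}_{P\cap\Gamma}\big(y\,W_P^{\,n}\big).$$
Here $P$ runs over the subgroups of $S_n$, and $y$ runs over the products of at most $n$ elements of $U$, each fixed by $P\cap\Gamma$. Repetitions and the empty product are allowed.

**Theorem 4.1.** *For every $R$ and $f$ as in the Assumption,*
$$N\widetilde A\subset M^-(\mathcal G_n)\subset\widetilde A,\qquad N\,M^+(\mathcal G_n)\subset\widetilde A\subset M^+(\mathcal G_n).$$

**Corollary 4.2.** *Let $R=\mathbf Z$, and write $x^\circ=x/h^-(x)$ for $0\neq x\in L$. For every $f$, the ring $\widetilde A$ is generated as a $\mathbf Z$-module by the elements $y^\circ$, where $y$ runs over the non-zero sums $\sum_{g\in\mathcal G_n}c_g\,g^\circ$ with integers $0\le c_g\le N$.*

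*Proof of Theorem 4.1.* We may assume that $N\neq0$ in $R$. Fix $\mathfrak p$. The numbering of the roots is arbitrary, so by Lemma 2.3 it suffices to prove that $N\mathbf e_1\in B_{\mathfrak p}(\mathcal G_n)$.

**Step 1.** Put
$$P=\{\sigma\in S_n\mid\langle\sigma u\rangle\sim\langle u\rangle\text{ for all }u\in U\},\qquad H=P\cap\Gamma.$$
Since $U$ is $S_n$-stable, $P$ is a subgroup. Suppose that $\sigma\in P$ has prime order $\ell$. Choose $i$ with $\sigma(i)\neq i$, and let $u=x_i-x_{\sigma(i)}$. Then $\sum_{a=0}^{\ell-1}\langle\sigma^au\rangle/\langle u\rangle=0$, and each term has residue $1$. Hence $\ell$ is the residue characteristic.

So $P$ is trivial in residue characteristic $0$, and is a $p$-group in residue characteristic $p$. In the latter case write $[P:H]=p^k$. The $p^k$ roots $\alpha_{\sigma(1)}$, $\sigma\in P$, are all equivalent to $\alpha_1$. By Lemma 1.1, $p^k$ divides $N$.

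**Step 2.** We construct $Q\in\Omega[x_1,\dots,x_n]$ with the following properties:

- (a) $Q=\sum_y q_y\,y/\langle y\rangle$, where $q_y\in\mathcal O$ and each $y$ is a product of at most $n$ elements of $U$ fixed by $H$, with $\langle y\rangle\ne0$;
- (b) $\langle\tau Q\rangle=0$ for $\tau\in P\setminus H$;
- (c) $v\langle Q\rangle\le v(N)$.

If $P=H$, take $Q=1$. Otherwise $p\le n$ and $p\mid N$, so $v(p)<\infty$. Choose subgroups
$$H=P_0\subset P_1\subset\cdots\subset P_k=P,$$
each normal of index $p$ in the next. Fix $s\geq1$ and $\sigma\in P_s\setminus P_{s-1}$.

The orbit $S=P_{s-1}\cdot1$ does not contain $\sigma(1)$, because $H\subset P_{s-1}$. Since the roots are distinct, some elementary symmetric function $\theta$ of the $x_i$, $i\in S$, has $\langle\sigma\theta\rangle\ne\langle\theta\rangle$. For $1\le j\le p$ put
$$\theta_j=(\sigma-1)^j\theta\in U,\qquad b_j=v\langle\theta_j\rangle .$$
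Then $b_1<\infty$, and the $\theta_j$ are fixed by $P_{s-1}$, by normality. As $\sigma\in P$, all the $\langle\sigma^a\theta_j\rangle$ have value $b_j$. Thus $b_1\le\cdots\le b_p$.

In $\mathbf Z[\zeta_p]$ the element $(\zeta_p-1)^{p-1}$ divides $p$. Hence $p(X-1)$ is a multiple of $(X-1)^p$ in $\mathbf Z[X]/(X^p-1)$. Since $\sigma^p\theta=\theta$, it follows that $p\theta_1$ is a $\mathbf Z$-linear combination of the $\sigma^a\theta_p$. This gives $b_p\le b_1+v(p)$. So for some $j$ with $1\le j\le p-1$,
$$b_{j+1}-b_j\le\frac{v(p)}{p-1}.$$
Put $u=\theta_j$ and
$$Q_s=\prod_{a=1}^{p-1}\Big(\frac{u}{\langle u\rangle}-\frac{\langle\sigma^au\rangle}{\langle u\rangle}\Big).$$
For $1\le a\le p-1$ we have
$$\langle\sigma^au-u\rangle=\sum_{c=0}^{a-1}\langle\sigma^c\theta_{j+1}\rangle\sim a\langle\theta_{j+1}\rangle .$$
Therefore $v\langle Q_s\rangle=(p-1)(b_{j+1}-b_j)\le v(p)$. If $\tau\in P_s\setminus P_{s-1}$, then $\tau u=\sigma^au$ for one of these $a$, so $\langle\tau Q_s\rangle=0$.

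The product $Q=Q_1\cdots Q_k$ satisfies (b) and (c). It satisfies (a) because $k(p-1)<p^k\le n$.

**Step 3.** Apply Lemma 2.4 to the family $\Phi_\sigma=\langle\sigma\Phi\rangle$, $\sigma\in S_n$, with the identity as the distinguished index. By the definition of $P$, we obtain $\omega$ and $\xi$ with
$$\Phi_{\rm id}(\xi)=0,\qquad v(\Phi_\sigma(\xi))\le v_\omega(\Phi_\sigma)\le0\ \ (\sigma\notin P),\qquad v_\omega(\Phi_\sigma)=0\ \ (\sigma\in P).$$
Put $W=W_P$, $\gamma=\sum_\sigma v_\omega(\Phi_\sigma)$ and $c=\langle W\rangle(\xi)$. Then $v(c)\le\gamma$.

For $\tau\in S_n$ we have $\langle\tau W\rangle=\prod_{\sigma\notin\tau P}\Phi_\sigma$. This vanishes at $\xi$ if $\tau\notin P$, and in all cases
$$v_\omega\langle\tau W\rangle\ge\gamma-v_\omega(\Phi_\tau).$$
If $u\in U$ and $\langle u\rangle\ne0$, then
$$v\langle\tau u\rangle-v\langle u\rangle=v\langle\tau u\rangle+\omega_u\ge v_\omega(\Phi_\tau).$$
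Each $y$ in (a) has at most $n$ such factors, so $v\langle\tau y\rangle\ge v\langle y\rangle+n\,v_\omega(\Phi_\tau)$. Combining these estimates gives
$$v_\omega\langle\tau(yW^n)\rangle\ge v\langle y\rangle+n\gamma\qquad\text{for all }\tau.$$
By (4.1), a non-zero coefficient $g$ of $T^\mu$ in $\operatorname{tr}_H(yW^n)$ satisfies $w_{\mathfrak p}(g)+v(\xi^\mu)\ge v(\langle y\rangle c^n)$. Therefore
$$\sum_y\frac{q_y}{\langle y\rangle c^n}\operatorname{tr}_H(yW^n)(\xi)\in B_{\mathfrak p}(\mathcal G_n).$$
The $i$-th component of this vector is
$$c^{-n}\sum_{\tau H,\ \tau(1)=i}\langle\tau Q\rangle\,\langle\tau W\rangle(\xi)^n.$$
The terms with $\tau\notin P$ vanish, and by (b) so do those with $\tau\in P\setminus H$. The vector is thus $\langle Q\rangle\mathbf e_1$, and (c) finishes the proof. ∎

*Proof of Corollary 4.2.* The elements listed are integral, and they include the $g^\circ$. Let $x\in\widetilde A$. By the theorem, $Nx$ is a $\mathbf Z$-linear combination of the $g^\circ$. Reducing its coefficients modulo $N$, we get $x=x_1+y/N$, where $x_1\in\sum\mathbf Zg^\circ$ and $y$ is zero or one of the stated sums. If $y\neq0$, the integral element $y/N$ lies in $\mathbf Qy\cap\widetilde A=\mathbf Zy^\circ$. ∎

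**Remark 4.3.** The list $\mathcal G_n$ is far too long for computation. For the shorter list $\{g_\mu\}$, the proof of Theorem 2.1, with the bound $\rho_l\le v(N)$ of Lemma 1.2, gives the inclusions of Theorem 4.1 with $N^{n-1}$ in place of $N$. We do not know whether that list already achieves $N$.

## 5. Optimality of the factor $N$

Fix a set $E\subset\{0,\dots,n\}$ containing $0$ and $n$, with associated integer $N$. Let $q=p^r>1$ be the exact power of a prime $p$ dividing $N$. We consider two cases:

- (i) $\Lambda=\mathbf Z$, $\pi=p$ and $s=r$;
- (ii) $\Lambda=\mathbf F_p[\pi]$ and $s\geq1$ is arbitrary.

In case (ii) we assume that $E\not\subset p\mathbf Z$, since otherwise no polynomial with these exponents is separable.

**Theorem 5.1.** *In either case there are discrete valuation rings $R_0\subset R$ containing $\Lambda$, both with uniformizer $\pi$, and a monic $f\in R_0[z]$ with exponent set $E$, irreducible and separable over $K$, with the following property. Let $K_0$ be the fraction field of $R_0$, and let $M\subset L$ be any $R$-module generated by elements of $K_0[\alpha]$. If $c\in R$ satisfies*
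$$c\widetilde A\subset M\subset\widetilde A\qquad\text{or}\qquad cM\subset\widetilde A\subset M,$$
*then $\pi^s$ divides $c$.*

*Proof.* Take indeterminates $b$ and $\varepsilon_j$, $j\in E$, and put
$$R_0=\Lambda[b^q,\varepsilon]_{(\pi)}\subset R=\Lambda[b,\varepsilon]_{(\pi)}.$$
Choose $k<k'$ in $E$ such that $m=k'-k$ is divisible by $q$, say $m=qm'$. Let
$$\phi(y)=y^k(y^m-b^q)+\pi^{2s}\sum_{j\in E}\varepsilon_jy^j.$$
Let $\ell$ be the leading coefficient of $\phi$, and put $f(z)=\ell^{n-1}\phi(z/\ell)$. This is a monic polynomial over $R_0$ with exponent set $E$. The polynomial $\phi$ is linear in $\varepsilon_0$, with coefficient $\pi^{2s}$, so it is irreducible over $K$ by Gauss's lemma. It is separable because $\phi'\ne0$.

We may assume that $c$ is a power of $\pi$. The second pair of inclusions then reduces to the first on replacing $M$ by $cM$. So assume that $c\widetilde A\subset M\subset\widetilde A$.

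By Hensel's lemma, $\phi$ has a monic factor $\psi\equiv y^m-b^q\pmod{\pi^{2s}}$ over the completion $\widehat R_0$. Put
$$C_0=\widehat R_0[y]/(\psi),\qquad C=\widehat R[y]/(\psi).$$
Since $y^m-b^q$ is irreducible over $\mathbf F_p(b^q,\varepsilon)$, the ring $C_0$ is a discrete valuation ring. Map $L$ to $C[1/\pi]$ by $\alpha\mapsto\ell y$. An element of $K_0[\alpha]\cap\widetilde A$ has characteristic polynomial over $K_0\cap R=R_0$, so it maps into $C_0$. Hence $M$ maps into $C$.

Now put $\eta=\sum_{j=0}^{q-1}b^{q-1-j}y^{m'j}$. We have
$$(y^{m'}-b)\eta=y^m-b^q,\qquad \eta\equiv qb^{q-1}\pmod{y^{m'}-b}.$$
It follows that $\eta^2-qb^{q-1}\eta\in\pi^{2s}C$. In both cases $q\in\pi^sR$, so $\eta/\pi^s$ is integral over $\widehat R$.

The integral closure of $\widehat R$ in $L\otimes_K\widehat K$ is $\widetilde A\otimes_R\widehat R$ [Se, II, §3], and $C[1/\pi]$ is a direct factor of $L\otimes_K\widehat K$. So $\eta/\pi^s$ lies in the $\widehat R$-span of the image of $\widetilde A$, and therefore $c\eta/\pi^s\in C$. As $\eta$ is monic in $y$ of degree less than $m$, we get $\pi^s\mid c$. ∎

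**Remark 5.2.** (1) The theorem covers every module whose generators, or finitely many defining linear congruences, are rational expressions in $\alpha$, the $a_k$ and $\pi$. For congruences this follows from the flatness of $R$ over $R_0$. Case distinctions according to valuations are allowed. In particular, by case (i), an integer which can replace $N$ in Theorem 4.1 for all $f$ with exponent set $E$ is a multiple of $N$, whatever universal list is used.

(2) By case (ii), in characteristic $p\mid N$ no such formula has bounded error. For $E=\{0,1,n\}$, this shows that the condition on the characteristic in [TZ, Theorem 2.1] cannot be removed by changing the formula. Methods which use the Frobenius map, such as [LP] and [SS], are not of this type.

## 6. An application to finite covers

Let $X$ be a normal variety over a field whose characteristic does not divide $N$. Let $\mathcal L$ be a line bundle on $X$, and let $f$ have coefficients $a_k\in H^0(X,\mathcal L^{n-k})$ and non-zero discriminant. Let $\pi:Y\to X$ be the cover obtained by normalizing the hypersurface $f=0$ in the total space of $\mathcal L$.

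If $X$ is quasi-projective and the characteristic is $0$ or exceeds $n$, every finite cover of degree $n$ by a normal variety arises in this way. Indeed, take the minimal polynomial of a primitive element, and let $\mathcal L=\mathcal O_X(D)$ for an effective Cartier divisor $D$ bounding the poles of its coefficients.

For each $\mu$ with $g_\mu\ne0$ put
$$\|\mu\|=\mu_0+\sum_{j=1}^{n-1}(n-j)\mu_j,\qquad D_\mu=\sum_Z\lceil w_Z(g_\mu)\rceil\,Z,$$
where $Z$ runs over the prime divisors of $X$.

**Theorem 6.1.** *There is an exact sequence*
$$0\to\pi_*\mathcal O_Y\to\bigoplus_{k=0}^{n-1}\mathcal L^k\xrightarrow{\ (g_{\mu k})\ }\bigoplus_\mu\mathcal L^{\|\mu\|}\otimes\big(\mathcal O_X/\mathcal O_X(-D_\mu)\big).$$

*Proof.* Give $\alpha$ weight $1$ and $a_k$ weight $n-k$. Then $g_\mu$ is homogeneous of weight $\|\mu\|$. So $D_\mu$ does not depend on the local trivializations of $\mathcal L$, and $g_{\mu k}$ is a section of $\mathcal L^{\|\mu\|-k}$. Thus the second map is globally defined. So is the first, which is $x\mapsto(\operatorname{Tr}(x\alpha^k))_k$. On an affine open set trivializing $\mathcal L$, exactness is Theorem 2.1. ∎

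This extends the presentation in [TZ, Theorem 5.1] from Bring–Jerrard covers to all the covers above. The discriminant divisor of $\pi$ and its ramification indices are given by Theorem 1.3.

## References

[BDLP] J. Böhm, W. Decker, S. Laplagne, G. Pfister, *Computing integral bases via localization and Hensel lifting*, arXiv:1505.05054.

[Co] P. J. Cohen, *Decision procedures for real and $p$-adic fields*, Comm. Pure Appl. Math. 22 (1969).

[CK] L. Cowland Kellock, *Recovering the cluster picture of a polynomial over a discretely valued field*, arXiv:2410.17148.

[EMN] L. El Fadil, J. Montes, E. Nart, *Newton polygons and $p$-integral bases*, arXiv:0906.2629.

[Fl] J. Flenner, *Relative decidability and definability in henselian valued fields*, arXiv:0910.2682.

[GMN] J. Guàrdia, J. Montes, E. Nart, *Higher Newton polygons and integral bases*, arXiv:0902.3428.

[KK] S. Kaur, S. K. Khanduja, *Discriminant and integral basis of sextic fields defined by $x^6+ax+b$*, arXiv:2011.14348.

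[LP] D. A. Leonard, R. Pellikaan, *Integral closures and weight functions over finite fields*, Finite Fields Appl. 9 (2003).

[LNV] P. Llorente, E. Nart, N. Vila, *Discriminants of number fields defined by trinomials*, Acta Arith. 43 (1984).

[Se] J.-P. Serre, *Local Fields*, Springer, 1979.

[SS] A. K. Singh, I. Swanson, *An algorithm for computing the integral closure*, Algebra Number Theory 3 (2009).

[St] H. D. Stainsby, *Triangular bases of integral closures*, arXiv:1506.01904.

[TX] S.-L. Tan, D. Xie, *Integral closure of a quartic extension*, Sci. China Math. 58 (2015).

[TZ] S.-L. Tan, D.-Q. Zhang, *The determination of integral closures and geometric applications*, arXiv:math/0310467.
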